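\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\bm{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hone}{\ensuremath{\mathrm{H}_{1}}}
\newcommand{\Hfix}{\ensuremath{\mathrm{H}_{\mathrm{fix}}}}
\newcommand{\Hdiv}{\ensuremath{\mathrm{H}_{\mathrm{div}}}}
\newcommand{\Hall}{\ensuremath{\mathrm{H}_{\mathrm{all}}}}

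\title{Primes and sums of three cubes via weighted second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a power-saving Hooley--Manin conjecture for six cubes in residue classes, we show that a positive proportion of primes are sums of three nonnegative cubes, and that the Hasse principle for $x^3+y^3+z^3=a$ fails for only $O(A/\log A)$ integers and $O(A/(\log A)^2)$ primes up to $A$.
Under Wang's hypothesis, which involves only zero classes, the last two bounds hold up to a factor $(\log\log\log A)^3$.
To represent almost all admissible primes, we need no uniformity in the modulus.
\end{abstract}

\maketitle

\section{Introduction}

Write $F_0(\bm y):=y_1^3+y_2^3+y_3^3$, and call an integer $a$ \emph{admissible} if $a\not\equiv\pm4\bmod 9$.
Let $\cE$ be the set of admissible integers outside $F_0(\ZZ^3)$; conjecturally, $\cE$ is empty \cite{HB92}.
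To keep track of heights, put
\[
\cE(A,R):=\{\text{admissible }a\in[-A,A]: F_0(\bm y)\ne a\text{ for all }\bm y\in\ZZ^3\text{ with }\norm{\bm y}\le RA^{1/3}\}.
\]
This set contains $\cE\cap[-A,A]$.
Let $r_3(a)$ count the solutions of $F_0(\bm y)=a$ in $\ZZ_{\ge0}^3$.

Unconditionally, $r_3(a)>0$ for $\gg A^{0.917}$ integers $a\le A$ \cite{Woo} and for infinitely many primes \cite{HB01}.
The known approaches to density statements pass through the equation $F_0(\bm y)=F_0(\bm z)$.
We recall the relevant conjecture in the notation of Wang \cite{W1}, adding a residue class.

Call $\bm x=(\bm y,\bm z)\in\ZZ^6$ \emph{special} if $y_1,y_2,y_3,-z_1,-z_2,-z_3$ can be split into three pairs, each with sum $0$.
Call $w\in C_c^\infty(\RR^n)$ \emph{clean} if no coordinate vanishes anywhere on its support.
For clean $w\in C_c^\infty(\RR^6)$ and integers $X,d\ge1$ and $b$, set
\begin{align*}
N_w(X;b,d)&:=\sum_{\bm x\in\ZZ^6:\ F_0(\bm y)=F_0(\bm z)\equiv b\bmod d}w(\bm x/X),\\
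\mathfrak S(b,d)&:=\prod_p\lim_{l\to\infty}p^{-5l}\,\#\{\bm x\bmod p^l:\ p^l\mid F_0(\bm y)-F_0(\bm z),\ \gcd(p^l,d)\mid F_0(\bm y)-b\},\\
\sigma_{\infty,w}&:=\lim_{\epsilon\to0}\,(2\epsilon)^{-1}\int_{\abs{F_0(\bm y)-F_0(\bm z)}\le\epsilon}w(\bm x)\,d\bm x,\\
E_w(X;b,d)&:=N_w(X;b,d)-\mathfrak S(b,d)\,\sigma_{\infty,w}X^3-\sum_{\text{special }\bm x:\ F_0(\bm y)\equiv b\bmod d}w(\bm x/X).
\end{align*}
The conjectures of Hooley, Manin, and Peyre \cite{Hoo,FMT,Pey} predict that $E_w(X;b,d)=o(X^3)$.
We will use the power-saving form
\begin{equation}\label{hyp}
\abs{E_w(X;b,d)}\le K\norm{w}_{k,\infty}B(w)^kX^{3-\delta}\qquad\text{for all clean }w\in C_c^\infty(\RR^6),
\end{equation}
with $\norm{w}_{k,\infty}$ and $B(w)$ as in \S\ref{conv}.
Each of the following hypotheses asserts that there exist $\delta>0$ and $k\in\ZZ_{\ge1}$ such that \eqref{hyp} holds, for all integers $X\ge1$, in the range indicated.
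\begin{itemize}[leftmargin=4em]
\item[\Hone:] $d=1$, with $K$ constant.
\item[\Hfix:] $b=0$ and all $d$, with $K$ an arbitrary function of $d$.
\item[\Hdiv:] $b=0$ and $d\le X^\delta$, with $K$ constant.
\item[\Hall:] all $b$ and $d\le X^\delta$, with $K$ constant.
\end{itemize}
We have $\Hall\Rightarrow\Hdiv\Rightarrow\Hfix\Rightarrow\Hone$.
(For the middle step, note that \eqref{hyp} is trivial for bounded $X$ once $k\ge7$.)
The cases $\xi=0$ and $\xi=1$ of the power-saving hypothesis in \cite{W1} are exactly $\Hone$ and $\Hdiv$.

Building on the variance method of Ghosh--Sarnak \cite{GS} and Diaconu \cite{Dia}, Wang \cite[Theorems 1.1 and 1.2]{W1} proved that
\begin{equation}\label{old}
\Hone\Rightarrow\abs{\cE\cap[-A,A]}\ll_\epsilon\frac{A}{(\log A)^{1-\epsilon}},\qquad
\Hdiv\Rightarrow\#\{p\le A:p\in\cE\}\ll_\epsilon\frac{A}{(\log A)^{2-\epsilon}}.
\end{equation}
To our knowledge these are the best bounds to date.
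Taking $R=A$ in our first result improves both, under the same hypotheses.
We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{theorem}\label{thm1}
Let $2\le R\le A$.
\begin{enumerate}
\item If $\Hone$ holds, then for an absolute constant $C$,
\[
\abs{\cE(A,R)}\ll\frac{A}{\log R}\exp\Bigl(C\frac{\sqrt{\log_2R}}{\log_3R}\Bigr).
\]
\item If $\Hdiv$ holds, then
\[
\abs{\cE(A,R)}\ll\frac{A(\log_3R)^3}{\log R},\qquad\#\{p\in\cE(A,R)\}\ll\frac{A(\log_3R)^3}{\log A\,\log R}.
\]
\item If $\Hall$ holds, then
\[
\abs{\cE(A,R)}\ll\frac{A}{\log R},\qquad\#\{p\in\cE(A,R)\}\ll\frac{A}{\log A\,\log R}.
\]
\end{enumerate}
\end{theorem}

Next, the Hasse principle for almost all primes, deduced in \cite{W1} from $\Hdiv$, needs no level of distribution.

\begin{theorem}\label{thm2}
If $\Hfix$ holds, then $\cE$ has relative density $0$ in the primes.
If $\Hone$ holds, then $\cE$ has relative density $0$ in the products of two primes.
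\end{theorem}

Our remaining results concern nonnegative cubes.
They give conditional answers to the four questions posed in \cite[\S5]{W1}.

\begin{theorem}\label{thm3}
Assume $\Hall$.
\begin{enumerate}
\item A positive proportion of primes are sums of three nonnegative cubes. In fact, for large $A$,
\[
\#\{p\le A:r_3(p)>0\}\asymp\sum_{p\le A}r_3(p)\asymp\sum_{p\le A}r_3(p)^2\asymp\frac{A}{\log A}.
\]
\item Let $\epsilon>0$, let $9\mid q_0$, and let $b_0$ be admissible and coprime to $q_0$.
Then $b_0\bmod q_0$ contains a reduced class $b\bmod q$ such that $\{a:r_3(a)>0\}$ has lower relative density at least $1-\epsilon$, both in the positive integers and in the primes of that class.
\item If $\Omega\subseteq\{\bm y\in\RR^3:F_0(\bm y)>0\}$ is open, bounded, and nonempty, then $F_0$ takes $\asymp_\Omega X^3/\log X$ distinct prime values on $X\Omega\cap\ZZ^3$ for large integers $X$.
\end{enumerate}
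\end{theorem}

\begin{theorem}\label{thm4}
If $\Hdiv$ holds, then $\sum_{p\le A}r_3(p)^2\ll A/\log A$.
If $\Hfix$ holds, then for $j\ge1$ the set $\{a:r_3(a)=0\}$ has upper relative density $O(j^{-1/3})$ in the positive multiples of $9\cdot8^j$.
\end{theorem}

A few comments on the scope of these results may help.
\begin{enumerate}
\item All four hypotheses are open.
Wang \cite{W2} obtains $E_w(X;0,1)\ll_wX^{3-\delta}$ for clean $w$ from GRH, the Ratios Conjectures, and related hypotheses, and remarks that the method tolerates small real and $p$-adic perturbations.
See \cite{BGW} for related work over function fields, and \cite{Mis} for unconditional bounds for Markoff-type surfaces.
\item Theorems~\ref{thm1}(3) and~\ref{thm3} use $\Hall$, which asks for more than is assumed in \cite{W1}.
Every other statement above follows from the hypotheses of \cite{W1}.
\item We do not reach $\abs{\cE\cap[-A,A]}=o(A/\log A)$, and Remark~\ref{barrier} explains why second moments alone should not.
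Nor do we obtain almost all primes from $\Hone$ alone, or an asymptotic formula for $\sum_{p\le A}r_3(p)$.
\end{enumerate}

Let us describe the proofs.
From \cite{W1} we take the use of smooth weights running far along the cone $F_0=0$, and the idea of applying an upper-bound sieve to a variance.
As in \cite{GS,Dia}, we approximate the singular series of $F_0=a$ by a product $s(a)$ over primes $p\le Z$.
In \S\ref{sec2} we show that the mean square error of this approximation is $O(1/Z)$, even relative to a sieve weight.
Thus $Z\asymp\log A$ is enough, and the period of $s$ is then a small power of $A$.
This lets us compute high negative moments of $s$ (\S\ref{sec3}) and weight the variance so as to offset small values of $s$ (\S\ref{sec4}).

For nonnegative cubes the real density is bounded, so long cusps are of no use.
In \S\ref{sec5} we enlarge the singular series instead.
If $a$ is a nonzero cube modulo every prime $p\le Z$, then $s(a)\asymp(\log Z)^3$, and this condition is compatible with $a$ being prime.
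The variance on such a class is small compared with the square of the mean.
Sieving costs only a factor independent of $Z$, so Chebyshev's inequality succeeds once $Z$ is large.
The use of congruences to make $r_3$ large is old (see Erd\H{o}s \cite{Erd}); here it serves to absorb the loss in the sieve.

\subsection{Conventions}\label{conv}
The letter $p$ denotes a prime, $\one$ an indicator, and $e(t):=e^{2\pi it}$.
We put $\log_1x:=\max(1,\log x)$ and $\log_{j+1}:=\log_1\circ\log_j$.
For vectors, $\norm{\cdot}$ is the maximum norm.
For $f\in C_c^\infty(\RR^n)$, the norm $\norm f_{j,\infty}$ is the largest sup norm of a partial derivative of order at most $j$.
If $f$ is clean, $B(f)$ is the least integer $B\ge1$ such that every coordinate has absolute value in $[1/B,B]$ on the support of $f$.

The groups $\ZZ_p$ and $\hat\ZZ=\prod_p\ZZ_p$ carry Haar probability measure, and integrals with no stated domain or variable are taken over them.
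Periodic functions on $\ZZ$ are also viewed as functions on $\hat\ZZ$.
We may assume $\delta\le1/2$, and we put $\eta:=\delta/(1000k)$.
Implied constants may depend on the constants in the hypothesis in force.
Finally, $Z_0$ is a sufficiently large absolute constant.

\section{Weighted variance setup and estimation}\label{sec2}

\subsection{Non-archimedean estimates}
For $a\in\ZZ_p$ and $l\ge1$, let
\[
\sigma_{p,l}(a):=p^{-2l}\,\#\{\bm y\bmod p^l:F_0(\bm y)\equiv a\bmod p^l\}.
\]
The next lemma is classical in substance; compare \cite[p.~622]{HB92}.

\begin{lemma}\label{local}
The image under $F_0$ of Haar measure on $\ZZ_p^3$ has a density $\sigma_p\in L^2(\ZZ_p)$, whose mean on the class $a\bmod p^l$ is $\sigma_{p,l}(a)$. Moreover:
\begin{enumerate}
\item $\int(\sigma_p-1)^2\ll p^{-2}$ and $\int(\sigma_p-\sigma_{p,l})^2\ll p^{-l-1}$.
\item On $\ZZ_p^\times$ we have $\sigma_p=\sigma_{p,1}$ if $p\ne3$, and $\sigma_p=\sigma_{p,2}$ if $p=3$.
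\item If $p\equiv2\bmod3$, then $\sigma_{p,1}=1$. If $p\equiv1\bmod3$ and $\chi$ is a character of order $3$ modulo $p$, then for some real $c_p$ with $\abs{c_p}\le2\sqrt p$,
\begin{equation}\label{modp}
\sigma_{p,1}(a)=1+\frac{3(\chi(a)+\bar\chi(a))}{p}+\frac{c_p(p\one_{p\mid a}-1)}{p^2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S(q,u):=\sum_{y\bmod q}e(uy^3/q)$.
The Fourier coefficient of the image measure at $u/p^l$, where $p\nmid u$, is $(p^{-l}S(p^l,u))^3$.
We have $\abs{S(p,u)}\le2\sqrt p$ and $S(p^l,u)\ll p^{2l/3}$ \cite[Lemma 4.3 and Theorem 4.2]{Vau}.
So the squared coefficients of conductor $p^l$ sum to $O(p^{-l})$, and to $O(p^{-2})$ if $l=1$.
Plancherel gives the existence of $\sigma_p$, and (1).

The image measure is invariant under multiplication by cubes of units.
These include $1+p\ZZ_p$ if $p\ne3$, and $1+9\ZZ_3$ if $p=3$. This gives (2).

If $p\equiv2\bmod3$, cubing permutes $\ZZ/p\ZZ$.
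If $p\equiv1\bmod3$, then $S(p,u)=\bar\chi(u)G+\chi(u)\bar G$, where $G$ is the Gauss sum of $\chi$.
Hence $S(p,u)^3=pc_p+3pS(p,u)$ with $c_p:=(G^3+\bar G^3)/p$.
Fourier inversion yields \eqref{modp}.
\end{proof}

On $\hat\ZZ$ the functions $\sigma_p$ are independent, with mean $1$ and summable variances.
So $\sigma:=\prod_p\sigma_p$ converges in $L^2(\hat\ZZ)$.
For periodic $g$, the mean of $g(F_0(\bm y))$ over $\bm y$ is $\int g\sigma$.
The $l$th term in the limit defining the $p$-factor of $\mathfrak S(b,d)$ is the integral of $\sigma_{p,l}^2$ over the class $b\bmod\gcd(p^l,d)$, so
\begin{equation}\label{SS}
\mathfrak S(b,d)=\int_{b+d\hat\ZZ}\sigma^2.
\end{equation}

\begin{definition}
Let $Z\ge Z_0$. For $p\le Z$, let $l_p\ge2$ be maximal with $p^{l_p}\le Z^2$. Put
\[
Q:=\prod_{p\le Z}p^{l_p},\qquad s_p:=\sigma_{p,l_p},\qquad s:=\prod_{p\le Z}s_p,\qquad\sigma':=\prod_{p\le Z}\sigma_p,\qquad\sigma'':=\prod_{p>Z}\sigma_p.
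\]
We call $g=\prod_{p\le Z}g_p$ \emph{tame} if each $g_p\ge0$ has period $p^{l_p}$, satisfies $\int g_ps_p^2>0$, and
\[
\sum_{p\le Z}\frac{\max_{p\ZZ_p}g_p}{\int g_ps_p^2}\le Z.
\]
\end{definition}

Note that $Q\le Z^{2\pi(Z)}\le e^{3Z}$.
The function $s\ge0$ has period $Q$ and mean $1$, so $s\le Q$.
Since $\pi(Z)=o(Z)$, the last displayed condition holds whenever its summands are bounded by a fixed absolute constant.

\begin{lemma}\label{small}
If $g$ is tame, then $\int g\sigma'=\int gs$ and $\int g(\sigma'-s)^2\ll Z^{-1}\int gs^2$.
\end{lemma}

\begin{proof}
The function $s$ is the mean of $\sigma'$ on classes modulo $Q$.
This gives the first claim, and also
\[
\int g(\sigma'-s)^2=\prod_{p\le Z}\Bigl(\int g_ps_p^2+\int g_p(\sigma_p-s_p)^2\Bigr)-\prod_{p\le Z}\int g_ps_p^2.
\]
By Lemma~\ref{local}, $\sigma_p-s_p$ vanishes on units and has mean square $\ll p^{-l_p-1}\le Z^{-2}$.
So $\int g_p(\sigma_p-s_p)^2\ll Z^{-2}\max_{p\ZZ_p}g_p$.
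By tameness, the right-hand side above is at most $(e^{O(1/Z)}-1)\int gs^2$.
\end{proof}

Now let $D\ge Z$, and let $P$ be the product of the primes in $(Z,D)$.
We use the fundamental lemma of the sieve \cite[Lemma 6.8]{FI}, in dimension $4$.
It provides reals $\lambda_d$, indexed by $d\mid P$ and vanishing for $d\ge D^{40}$, with $\abs{\lambda_d}\le1$, such that
\[
\theta(a):=\sum_{d\mid P,\ d\mid a}\lambda_d\ge\one_{\gcd(a,P)=1}
\qquad\text{and}\qquad
\sum_{d\mid P}\lambda_d\rho(d)\ll\prod_{p\mid P}(1-\rho(p))
\]
for \emph{every} multiplicative $\rho$ with $0\le\rho(p)\le4/p$. The implied constant is absolute.

\begin{lemma}\label{large}
Let $V:=\log Z/\log D$. Then
\[
\int\theta\sigma''\ll V,\qquad\int\theta(\sigma''-1)^2\ll V/Z,\qquad\int\theta(\sigma'')^2\ll V.
\]
\end{lemma}

\begin{proof}
By $L^2$ convergence, we may restrict all sums and products to primes $p\in(Z,Y]$, provided our bounds are uniform in $Y\ge D$.
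Suppose $h_p\ge0$ are functions on $\ZZ_p$ such that $\rho(p):=\int_{p\ZZ_p}h_p\big/\int h_p\le4/p$. Then
\begin{equation}\label{sieve}
\int\theta\prod_ph_p=\Bigl(\prod_p\int h_p\Bigr)\sum_{d\mid P}\lambda_d\rho(d)\ll\prod_{p\mid P}\int_{\ZZ_p^\times}h_p\cdot\prod_{p\nmid P}\int h_p.
\end{equation}
By Lemma~\ref{local}(3), $\int_{p\ZZ_p}\sigma_p=p^{-1}+O(p^{-3/2})$.
Taking $h_p=1$ and $h_p=\sigma_p$ therefore gives $\int\theta\ll V$ and $\int\theta\sigma''\ll V$, by Mertens' theorem.

For the second bound, condition on the set of primes dividing $a$.
This fixes $\theta(a)$ and leaves the $\sigma_p$ independent, with means $m_p$ and variances $v_p$, say.
If $p\nmid a$, then $m_p-1\ll p^{-3/2}$ and $v_p\ll p^{-2}$, by Lemma~\ref{local}(2)--(3).
If $p\mid a$, then $m_p-1\ll p^{-1/2}$ and $v_p\le p\int(\sigma_p-1)^2\ll p^{-1}$.
Put
\[
u_p:=p^{-3/2}+p^{-1/2}\one_{p\mid a},\qquad U:=\sum_pu_p.
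\]
In both cases $m_p-1\ll u_p$ and $v_p\ll Z^{-1/2}u_p$.
So the conditional mean of $(\sigma''-1)^2$ is
\[
\Bigl(\prod_pm_p-1\Bigr)^2+\prod_p(m_p^2+v_p)-\prod_pm_p^2\ll(U^2+Z^{-1/2}U)e^{O(U)}\ll Z^{-1}e^{U\sqrt Z},
\]
where the last step uses $Z\ge Z_0$.
We have $\sqrt Z\sum_{p>Z}p^{-3/2}\ll1$, and $e^x\le1+2x$ on $[0,1]$.
Hence $e^{U\sqrt Z}\ll\prod_ph_p$ with $h_p:=1+2\sqrt{Z/p}\,\one_{p\mid a}$.
These $h_p$ satisfy
\[
\rho(p)\le3/p,\qquad\int_{\ZZ_p^\times}h_p=1-1/p,\qquad\int h_p=1+2\sqrt Z\,p^{-3/2}.
\]
Thus \eqref{sieve} gives the second bound.
The third follows from $(\sigma'')^2\le2+2(\sigma''-1)^2$.
\end{proof}

\subsection{Archimedean estimates}
Let $R\ge1$.
A \emph{weight of complexity $R$} is a nonnegative $\nu\in C_c^\infty(\RR^3)$, invariant under permutations of the coordinates, such that $y_1y_2y_3\prod_{i<j}(y_i+y_j)\ne0$ on its support, and such that
\[
B(\nu)\ll R,\qquad\norm\nu_{j,\infty}\ll_jR^{2j}\quad(j\ge0).
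\]
The constants here will be uniform within each family of weights that we use.
The image of $\nu(\bm y)\,d\bm y$ under $F_0$ has the smooth density
\[
\sigma_\nu(t)=\int_{\RR^2}\frac{\nu(\bm y)}{3y_1^2}\,dy_2\,dy_3,\qquad\text{where }y_1=(t-y_2^3-y_3^3)^{1/3}.
\]
It is supported on $\abs t\ll R^3$. Since $\partial y_1/\partial t=1/(3y_1^2)\ll R^2$ on the support of $\nu$, we have
\begin{equation}\label{deriv}
\sigma_\nu(t)\ll R^4,\qquad\frac{d}{dt}\sigma_\nu(t)\ll R^8.
\end{equation}
Write $(\nu\otimes\nu)(\bm y,\bm z):=\nu(\bm y)\nu(\bm z)$. The definition of $\sigma_\nu$ as a density gives
\begin{equation}\label{J}
J_\nu:=\int_\RR\sigma_\nu(t)^2\,dt=\int_{\RR^3}\nu(\bm y)\sigma_\nu(F_0(\bm y))\,d\bm y=\sigma_{\infty,\nu\otimes\nu}.
\end{equation}
We also put $I_\nu:=\int_{\RR^3}\nu(\bm y)^2\,d\bm y$.

Riemann sums will be accurate enough for us.
Let $n\le3$, let $f\in C_c^\infty(\RR^n)$ be supported in $[-B,B]^n$ with $B\ge1$, and let $h$ be a function on $(\ZZ/M\ZZ)^n$ with mean $\bar h$.
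For $Y\ge M$, cutting $\ZZ^n$ into boxes of side $M$ gives
\begin{equation}\label{riemann}
\sum_{\bm m\in\ZZ^n}h(\bm m)f(\bm m/Y)=\bar h\,Y^n\int_{\RR^n}f+O\bigl(\norm h_\infty\norm f_{1,\infty}B^nMY^{n-1}\bigr).
\end{equation}

\subsection{Final estimates}
For periodic $g$, define
\[
N_{a,\nu}(X):=\sum_{\bm y\in\ZZ^3:\,F_0(\bm y)=a}\nu(\bm y/X),\qquad
\Var(g):=\sum_{a\in\ZZ}g(a)\bigl[N_{a,\nu}(X)-s(a)\sigma_\nu(a/X^3)\bigr]^2.
\]
If $g$ has period $M$, let $E(g):=\sum_{b\bmod M}g(b)E_{\nu\otimes\nu}(X;b,M)$.
By \eqref{SS}, this does not depend on the choice of $M$, and it is linear in $g$.
The following unconditional identity is a variant of those in \cite[\S2]{W1}.

\begin{proposition}\label{identity}
Let $\nu$ have complexity $R$, and let $g$ have period $M$, where $Q\mid M$ and $M\le X$. Then
\[
\Var(g)=X^3\Bigl(6I_\nu\int g\sigma+J_\nu\int g(\sigma-s)^2\Bigr)+E(g)+O\bigl(\norm g_\infty M^3R^{20}X^2\bigr).
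\]
\end{proposition}

\begin{proof}
Write $\approx$ for equality up to the stated error. By \eqref{SS} and \eqref{J},
\[
\sum_ag(a)N_{a,\nu}(X)^2=X^3J_\nu\int g\sigma^2+E(g)+\sum_{\text{special }\bm x}g(F_0(\bm y))\,\nu(\bm y/X)\nu(\bm z/X).
\]
In a nonzero term of the last sum, no $y_i+y_j$ vanishes, so $\bm z$ is a permutation of $\bm y$.
All but $O(R^2X^2)$ of the relevant $\bm y$ have six distinct permutations.
So by \eqref{riemann}, this sum is $\approx6X^3I_\nu\int g\sigma$.
Next, \eqref{deriv}--\eqref{riemann} and the bound $s\le M$ give
\begin{align*}
\sum_ag(a)s(a)\sigma_\nu(a/X^3)N_{a,\nu}(X)&=\sum_{\bm y}(gs)(F_0(\bm y))\,\nu(\bm y/X)\,\sigma_\nu(F_0(\bm y/X))\approx X^3J_\nu\int gs\sigma,\\
\sum_ag(a)s(a)^2\sigma_\nu(a/X^3)^2&\approx X^3J_\nu\int gs^2.
\end{align*}
Expanding the square in $\Var(g)$ finishes the proof.
\end{proof}

\begin{theorem}\label{master}
Let $Z_0\le Z\le D$, let $g$ be tame, and let $\nu$ have complexity $R$.
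Suppose that $Q,D,R,\norm g_\infty\le X^\eta$, and that one of the following holds:
\begin{enumerate}[(a)]
\item $\Hall$ is true.
\item $\Hdiv$ is true, and $g(a)$ depends only on $\gcd(a,Q)$.
\item $D=Z$, the value $g(a)$ depends only on $\gcd(a,m)$ for some $m\mid Q$, and $\Hfix$ is true. If $m=1$, then $\Hone$ suffices.
\end{enumerate}
Then
\[
\Var\bigl(g\one_{\gcd(a,P)=1}\bigr)\le C_1X^3\frac{\log Z}{\log D}\Bigl(I_\nu\int gs+\frac{J_\nu}{Z}\int gs^2\Bigr)+O(X^{3-\delta/2}).
\]
Here $C_1$ is absolute. In case \textup{(c)}, the $O$-constant may depend on $m$.
\end{theorem}

\begin{proof}
The left-hand side is at most $\Var(g\theta)=\sum_d\lambda_d\Var(g\one_{d\mid a})$.
Apply Proposition~\ref{identity} to each term, with $M=Qd\le X^{41\eta}\le X^\delta$.
The $O$-terms total $O(X^{2+184\eta})$, which is acceptable.

In case (a), $g\one_{d\mid a}$ is a linear combination of indicators of classes modulo $Qd$.
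In cases (b) and (c), M\"obius inversion expresses it in terms of the indicators $\one_{de\mid a}$, with $e\mid Q$ and $e\mid m$ respectively; and in case (c) only $d=1$ occurs.
In every case the absolute values of the coefficients sum to at most $Q^2\norm g_\infty$.
Also $\norm{\nu\otimes\nu}_{k,\infty}B(\nu\otimes\nu)^k\ll R^{3k}$.
So \eqref{hyp} gives
\[
E(g\theta)\ll X^{(43+3k)\eta}X^{3-\delta}\le X^{3-\delta/2}.
\]

It remains to bound the main terms.
The functions $g,s,\sigma'$ involve only primes $p\le Z$, while $\theta,\sigma''$ involve only primes $p>Z$.
Thus $\int g\theta\sigma=\int gs\int\theta\sigma''\ll V\int gs$, by Lemmas~\ref{small} and~\ref{large}.
Since $\sigma-s=(\sigma'-s)\sigma''+s(\sigma''-1)$, the same lemmas give
\[
\int g\theta(\sigma-s)^2\le2\int g(\sigma'-s)^2\int\theta(\sigma'')^2+2\int gs^2\int\theta(\sigma''-1)^2\ll\frac VZ\int gs^2.\qedhere
\]
\end{proof}

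\section{Negative moments of truncated singular products}\label{sec3}

All constants in this section are absolute.
Let $\cA\subseteq\hat\ZZ$ be the union of the admissible classes modulo $9$.

\begin{lemma}\label{lower}
Let $a\in\cA$ and $p\le Z$. Then $s_p(a)\gg1$.
Moreover, there is a constant $C_0\ge1$ such that $s_p(a)\ge(1+C_0p^{-1/2})^{-1}$ whenever $p\mid a$.
\end{lemma}

\begin{proof}
If $p=3$, choose $y_2,y_3\bmod3$ with $a-y_2^3-y_3^3\equiv\pm1\bmod9$.
Every lift of $(y_2,y_3)$ to $\ZZ_3^2$ makes $a-y_2^3-y_3^3$ a cube, so $s_3(a)\ge1/9$.
If $p\nmid3a$, then Lemma~\ref{local} gives $s_p(a)=1$ for $p\equiv2\bmod3$, and $s_p(a)\ge1-3/p-2p^{-3/2}>0.4$ for $p\equiv1\bmod3$.
If $p\mid a$ and $p\ne3$, lift the nonzero solutions modulo $p$ by Hensel's lemma to get $s_p(a)\ge\sigma_{p,1}(0)-p^{-2}$.
This is $1+O(p^{-1/2})$, and it is positive because $F_0(1,-1,0)=0$.
\end{proof}

The smallest values of $s(a)$ come from primes dividing $a$. To separate these, put
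\[
s^*(a):=\prod_{p\le Z,\ p\nmid a}s_p(a),\qquad g^*(a):=\prod_{p\le Z,\ p\mid a}(1+C_0p^{-1/2})^2.
\]
By Lemma~\ref{lower}, $(s^*)^2\le g^*s^2$ on $\cA$.

\begin{lemma}\label{posmom}
We have $\int g^*(s+s^2)\ll1$. If $m\mid Q$, then $\int\one_{\gcd(a,m)=1}(s+s^2)\ll\phi(m)/m$.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$. By Lemma~\ref{local},
\[
\int s_p^j=1+O(p^{-2}),\qquad\int_{\ZZ_p^\times}s_p^j=(1-p^{-1})(1+O(p^{-3/2})).
\]
In particular $\int_{p\ZZ_p}s_p^j\ll p^{-1}$. Now multiply over $p\le Z$.
\end{proof}

\begin{proposition}\label{negmom}
There is a constant $C_2$ such that for all $t\ge1$ and $Z\ge Z_0$,
\begin{align}
\int_\cA(s^*)^{-t}&\le(C_2\log_1t)^{3t/2},\label{n1}\\
\frac{Q}{\phi(Q)}\int_\cA\one_{\gcd(a,Q)=1}\,s^{-t}&\le(C_2\log_1t)^{3t/2},\label{n2}\\
\int_\cA s^{-t}&\le\exp\bigl(C_2t^2/(\log_1t)^2\bigr).\label{n3}
\end{align}
\end{proposition}

\begin{proof}
For $p\ne3$, let $M_p$ be the larger of $1$ and the mean of $s_p^{-t}$ on $\ZZ_p^\times$. Let $M_3:=9^t$.
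The left-hand sides of \eqref{n1} and \eqref{n2} are at most $\prod_{p\le Z}M_p$.
If $p\equiv2\bmod3$, then $M_p=1$.
If $p\equiv1\bmod3$, then \eqref{modp} gives $\log M_p\le3t/p+O(tp^{-3/2})$.
If in addition $p>t$, then $s_p^{-t}=1-t(s_p-1)+O(t^2p^{-2})$ on units.
As $\chi$ has mean zero, we then get $\log M_p\ll tp^{-3/2}+t^2p^{-2}$.
Therefore
\[
\sum_{p\le Z}\log M_p\le3t\sum_{p\le t,\ p\equiv1\bmod3}\frac1p+O(t)=\frac{3t}2\log(\log_1t)+O(t),
\]
which proves \eqref{n1} and \eqref{n2}.

Put $x_p:=C_0t/\sqrt p$.
By Lemma~\ref{lower}, the factor at $p$ on the left of \eqref{n3} is at most $M_p(1+(e^{x_p}-1)/p)$.
Let $T:=(2C_0t/\log_1t)^2$.
For $p>T$ we have $x_p\le\frac12\log_1t$, so $e^{x_p}-1\le x_pe^{x_p}\ll t^{3/2}p^{-1/2}$. Hence
\[
\sum_p\log\Bigl(1+\frac{e^{x_p}-1}p\Bigr)\le\sum_{p\le T}x_p+O(t^{3/2})\ll\frac{t\sqrt T}{\log T}+t^{3/2}\ll\frac{t^2}{(\log_1t)^2}.
\]
Together with the bound for $\prod_pM_p$, this proves \eqref{n3}.
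\end{proof}

These estimates transfer at once to integers and to primes.
If $f\ge0$ has period $Q\le A^{1/2}$, then
\begin{equation}\label{transfer}
\sum_{\abs a\le A}f(a)\ll A\int f,\qquad\sum_{Z<p\le A}f(p)\ll\frac A{\log A}\cdot\frac Q{\phi(Q)}\int\one_{\gcd(a,Q)=1}f,
\end{equation}
the latter by the Brun--Titchmarsh inequality.
We will combine them with H\"older's inequality in the form
\begin{equation}\label{holder}
\abs{\mathcal S}\le\Bigl(\sum_{a\in\mathcal S}f(a)^2\Bigr)^{t/(t+2)}\Bigl(\sum_{a\in\mathcal S}f(a)^{-t}\Bigr)^{2/(t+2)},
\end{equation}
valid for any positive function $f$ on a finite set $\mathcal S$.

\section{Applying weights with long cusps}\label{sec4}

Let $2\le R\le A$.
Theorem~\ref{thm1} is trivial for bounded $R$, so we assume that $R$ and $A$ are large. Set
\[
X:=\lceil A^{1/3}\rceil,\qquad Z:=\tfrac13\eta\log X,
\]
so that $Q\le e^{3Z}=X^\eta$.
Let $n$ be the largest integer with $6\cdot2^n\le\min(R,X^\eta)$. Then $n\asymp\log R\ll Z$.

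We use a dyadic version of the weight in \cite[\S4]{W1}.
Fix a weight $\psi$ of complexity $1$, supported on $5\le\norm{\bm y}\le6$, that is positive at $(4,4,-(128-t)^{1/3})$ for all $\abs t\le1$.
Then $\sigma_\psi\gg1$ on $[-1,1]$.
Fix a smooth $w_0$ with $\one_{[-1,1]}\le w_0\le\one_{[-2,2]}$, and let
\[
\nu(\bm y):=w_0(F_0(\bm y))\sum_{0\le j<n}\psi(\bm y/2^j).
\]
The summands have disjoint supports, so $\nu\ll1$.
By the chain rule, $\nu$ has complexity $2^n\le X^\eta$.
Since $F_0$ is a cubic form in three variables, rescaling gives
\[
\sigma_\nu(t)=w_0(t)\sum_{0\le j<n}\sigma_\psi(t/8^j).
\]
Consequently $\sigma_\nu\gg n$ on $[-1,1]$, while $J_\nu\ll n^2$ and $I_\nu\ll\int_\RR\sigma_\nu(t)\,dt\ll n$.

If $\nu(\bm y/X)\ne0$, then $\norm{\bm y}\le3\cdot2^nX\le RA^{1/3}$.
So $N_{a,\nu}(X)=0$ for all $a\in\cE(A,R)$.
Whenever $g$ and $D$ meet the conditions of Theorem~\ref{master}, we may divide its conclusion by $n^2$ to get
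\begin{equation}\label{key}
\sum_{a\in\cE(A,R):\ \gcd(a,P)=1}g(a)s(a)^2\ll\frac A{\log R}\cdot\frac{\log Z}{\log D}\int g(s+s^2)+O(A^{1-\delta/6}).
\end{equation}
In case (c), only the last term depends on $m$.
For each $g$ in this section, $g_p\ll1$, and either $g_p$ vanishes on $p\ZZ_p$ or $\int g_ps_p^2\gg1$.
Hence $g$ is tame, and $\norm g_\infty\le O(1)^{\pi(Z)}\le X^\eta$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
First assume $\Hone$. Taking $g=1$ and $D=Z$ in \eqref{key} gives
\begin{equation}\label{basic}
\sum_{a\in\cE(A,R)}s(a)^2\ll A/\log R.
\end{equation}
By \eqref{holder}, \eqref{transfer}, and \eqref{n3}, it follows that for $t\ge1$,
\[
\abs{\cE(A,R)}\ll\frac A{\log R}\exp\Bigl(\frac{2\log_2R}t+\frac{2C_2t}{(\log_1t)^2}\Bigr).
\]
The choice $t=\sqrt{\log_2R}\,\log_3R$ proves (1).

Next assume $\Hdiv$.
Apply \eqref{key} with $(g,D)=(g^*,Z)$, and again with $(g,D)=(\one_{\gcd(a,Q)=1},X^\eta)$.
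By Lemma~\ref{posmom} and the bound $\phi(Q)/Q\ll1/\log Z$, we obtain
\[
\sum_{a\in\cE(A,R)}s^*(a)^2\ll\frac A{\log R},\qquad\sum_{p\in\cE(A,R):\ p>X^\eta}s(p)^2\ll\frac A{\log A\,\log R}.
\]
Now use \eqref{holder} and \eqref{transfer}, with \eqref{n1} for the integers and \eqref{n2} for the primes.
In each case, the number of terms in the sum is at most the displayed bound times
\[
O\bigl((\log R)^{2/(t+2)}(\log_1t)^3\bigr).
\]
For $t=\log_2R$ this factor is $O((\log_3R)^3)$.
The primes $p\le X^\eta$ are negligible, so (2) follows.

Finally assume $\Hall$.
Take $D=Z$, and let $g=s^{-2}$ on $\cA$ and $g=0$ elsewhere.
The left-hand side of \eqref{key} is now $\abs{\cE(A,R)}$, and $\int g(s+s^2)\ll1$ by \eqref{n3} with $t=1$.
For the primes, multiply $g$ by $\one_{\gcd(a,Q)=1}$ and take $D=X^\eta$.
Then $\int g(s+s^2)\ll1/\log Z$ by \eqref{n2}. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
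Let $R=A$.
Assume $\Hfix$, fix $Y\ge2$, and let $m:=\prod_{p\le Y}p$. For large $A$ we have $m\mid Q$.
Taking $g=\one_{\gcd(a,m)=1}$ and $D=Z$ in \eqref{key}, and using Lemma~\ref{posmom}, we get
\[
\sum_{p\in\cE:\ Z<p\le A}s(p)^2\ll\frac A{\log A\,\log Y}+O_Y(A^{1-\delta/6}).
\]
By \eqref{transfer} and \eqref{n2}, the sum of $s(p)^{-1}$ over the same primes is $O(A/\log A)$.
So \eqref{holder} with $t=1$ shows that $\cE$ has upper relative density $O((\log Y)^{-1/3})$ in the primes.
Now let $Y\to\infty$.

Assume instead only $\Hone$.
There are $\asymp A\log_2A/\log A$ products $p_1p_2\le A$ with $p_1\le p_2$, and only $O(A\log_3A/\log A)$ of them have $p_1\le Z$.
For $Z<p_1\le\sqrt A$, multiplication by $p_1$ permutes the reduced classes modulo $Q$.
So by \eqref{transfer} and \eqref{n2}, the sum of $s(p_1p_2)^{-1}$ over the remaining admissible products is
\[
\ll\sum_{p_1\le\sqrt A}\frac A{p_1\log A}\ll\frac{A\log_2A}{\log A}.
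\]
By \eqref{basic} and \eqref{holder} with $t=1$, only $O(A(\log_2A)^{2/3}/\log A)$ of these products lie in $\cE$.
\end{proof}

\begin{remark}\label{barrier}
Let $\lambda\ge1$ be an integer.
Consider a random set that is empty with probability $1/(\lambda+1)$, and otherwise consists of $\lambda+1$ independent, identically distributed points.
Its one-point and two-point correlations are those of a Poisson process of total mass $\lambda$.
Our hypotheses concern only pairs of solutions, and a typical $a$ is expected to have $\lambda\asymp\log R$ solutions of height at most $RA^{1/3}$.
This suggests that improving the order of magnitude in Theorem~\ref{thm1}(3) requires information of another kind.
\end{remark}

\section{Nonnegative cubes}\label{sec5}

From now on $Z$ is fixed while $A\to\infty$.
Let $\gamma:=\Gamma(4/3)^3$, so that the region $\{\bm y\in\RR_{\ge0}^3:F_0(\bm y)\le t\}$ has volume $\gamma t$.

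\begin{proposition}\label{sharp}
Let $Z\ge Z_0$ and let $g$ be tame.
In each of the cases \textup{(a)--(c)} of Theorem~\ref{master},
\begin{equation}\label{sharpint}
\limsup_{A\to\infty}\frac1A\sum_{1\le a\le A}g(a)[r_3(a)-\gamma s(a)]^2\ll\int g\Bigl(s+\frac{s^2}Z\Bigr).
\end{equation}
In cases \textup{(a)} and \textup{(b)}, we also have
\begin{equation}\label{sharpprime}
\limsup_{A\to\infty}\frac{\log A}A\sum_{p\le A}g(p)[r_3(p)-\gamma s(p)]^2\ll(\log Z)\int g\Bigl(s+\frac{s^2}Z\Bigr).
\end{equation}
The implied constants are independent of $Z$ and $g$.
\end{proposition}

\begin{proof}
Let $X:=\lceil A^{1/3}\rceil$ and $R:=X^\eta$.
Choose a smooth $w_1$ with $\one_{[1/R,1]}\le w_1\le\one_{[1/(2R),2]}$ and $\norm{w_1}_{j,\infty}\ll_jR^j$.
Then $\nu(\bm y):=w_1(y_1)w_1(y_2)w_1(y_3)$ has complexity $R$.
Also $0\le\sigma_\nu\le\gamma\one_{[0,24]}$, so $I_\nu,J_\nu\ll1$.
We claim that
\begin{equation}\label{unsmooth}
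\sum_{1\le a\le X^3}[\gamma-\sigma_\nu(a/X^3)]^2+\sum_{1\le a\le X^3}[r_3(a)-N_{a,\nu}(X)]^2\ll X^3/R.
\end{equation}
Since $g$ and $s$ are fixed bounded functions, the claim reduces \eqref{sharpint} and \eqref{sharpprime} to Theorem~\ref{master} with $D=Z$ and $D=X^\eta$, respectively.
(The primes $p<X^\eta$ contribute $O_{Z,g}(X^{3\eta})$ to the sum in \eqref{sharpprime}.)

The points of $[0,1]^3$ with a coordinate below $1/R$ have volume at most $3/R$.
So $\int_0^1(\gamma-\sigma_\nu(t))\,dt\le3/R$.
By \eqref{deriv}, the first sum in \eqref{unsmooth} is then $\ll X^3/R+R^8\ll X^3/R$.

For the second sum, let $f_Y(\alpha):=\sum_{0\le y\le Y}e(\alpha y^3)$.
Apply $\Hone$ to a fixed clean $w\ge\one_{[1/2,1]^6}$.
This shows that $F_0(\bm y)=F_0(\bm z)$ has $O(8^i)$ integer solutions in $(2^{i-1},2^i]^6$.
The $L^6[0,1]$ norm of $f_Y$ increases with $Y$, so Minkowski's inequality over dyadic blocks gives $\norm{f_Y}_6\ll Y^{1/2}$ for $Y\ge1$.
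For $a\le X^3$, the difference $r_3(a)-N_{a,\nu}(X)$ is nonnegative, and is at most three times the number of solutions in $[0,X]^2\times[0,X/R]$.
By Parseval and H\"older, the second sum is at most
\[
9\int_0^1\abs{f_X(\alpha)}^4\abs{f_{X/R}(\alpha)}^2\,d\alpha\le9\norm{f_X}_6^4\norm{f_{X/R}}_6^2\ll X^3/R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Under $\Hdiv$, take $Z=Z_0$ and $g=1$ in \eqref{sharpprime}.
Here $s\ll1$, so $\sum_{p\le A}r_3(p)^2\ll A/\log A$.

Now assume $\Hfix$, and let $m:=9\cdot8^j$.
By Hensel's lemma, the primitive vectors of $\ZZ_2^3$ contribute exactly $3/4$ to $\sigma_2$ on $2\ZZ_2$.
By scaling, for each $0\le i<j$, the vectors that are $2^i$ times a primitive vector contribute $3/4$ to $\sigma_2$ on $8^j\ZZ_2$.
The remaining vectors have measure $8^{-j}$. So
\[
\sigma_2\ge3j/4\ \text{ on }8^j\ZZ_2,\qquad\int_{8^j\ZZ_2}\sigma_2=(3j/4+1)8^{-j}.
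\]
Let $g:=\one_{m\mid a}$. Take $Z$ so large that $m\mid Q$, that $g$ is tame, and that $Z^{-1}\int s^2\le1/m$.
Then $\int g(s+s^2/Z)\ll j/m$.
By \eqref{n3}, and since $\int s_2^{-1}\ge1$, we have $\int_\cA\prod_{2<p\le Z}s_p^{-1}\ll1$.
Hence $\int_{m\hat\ZZ}s^{-1}\ll1/(jm)$.

Let $\mathcal S$ be the set of multiples $a\in[1,A]$ of $m$ with $r_3(a)=0$.
For large $A$, \eqref{sharpint} and \eqref{transfer} give
\[
\sum_{a\in\mathcal S}s(a)^2\ll Aj/m,\qquad\sum_{a\in\mathcal S}s(a)^{-1}\ll A/(jm).
\]
So $\abs{\mathcal S}\ll j^{-1/3}A/m$, by \eqref{holder} with $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We begin with (2).
Let $Z\ge\max(Z_0,q_0)$, so that $q_0\mid Q$.
Choose $b\equiv b_0\bmod q_0$ such that $b\equiv1\bmod p^{l_p}$ for every $p\le Z$ not dividing $q_0$.
Then $\gcd(b,Q)=1$. By Lemmas~\ref{local} and~\ref{lower},
\begin{equation}\label{big}
s(b)\gg_{q_0}\prod_{p\le Z:\ p\equiv1\bmod3,\ p\nmid q_0}\Bigl(1+\frac6p-\frac2{p^{3/2}}\Bigr)\gg_{q_0}(\log Z)^3.
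\end{equation}
The function $g:=\one_{a\equiv b\bmod Q}$ is tame, since each $g_p$ vanishes on $p\ZZ_p$.
It satisfies $\int gs^i=s(b)^i/Q$.
The class $b\bmod Q$ contains $\sim A/(\phi(Q)\log A)$ primes up to $A$, and $(\log Z)/Q\ll1/\phi(Q)$.
Thus \eqref{sharpprime} gives
\[
\limsup_{A\to\infty}\frac1{\pi(A;Q,b)}\sum_{p\le A:\ p\equiv b\bmod Q}\Bigl(\frac{r_3(p)}{\gamma s(b)}-1\Bigr)^2\ll\frac1{s(b)}+\frac1Z\ll_{q_0}\frac1{(\log Z)^3}.
\]
By \eqref{sharpint}, the same bound holds for the average over the positive integers of the class.
Each $a$ with $r_3(a)=0$ contributes $1$ to the relevant sum.
So (2) holds with $q=Q$, once $Z$ is large in terms of $q_0$ and $\epsilon$.

The first three quantities in (1) are listed in increasing order.
The first is $\gg A/\log A$, by (2) with $(b_0,q_0,\epsilon)=(1,9,1/2)$.
The third is $\ll A/\log A$, by Theorem~\ref{thm4}. This proves (1).

In (3) the upper bound is trivial, since $F_0\ll_\Omega X^3$ on $X\Omega$.
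For the lower bound, fix a nonzero weight $\nu$ supported in the union of the images of $\Omega$ under coordinate permutations.
It has complexity $1$, with constants depending on $\Omega$.
There is a compact interval $T\subset(0,\infty)$ of positive length on which $\sigma_\nu\gg_\Omega1$.
Apply Theorem~\ref{master} with $g=\one_{a\equiv1\bmod Q}$ and $D=X^\eta$.
The number of primes $p\equiv1\bmod Q$ in $X^3T$ with $N_{p,\nu}(X)=0$ is then
\[
\ll_\Omega\frac{X^3}{\phi(Q)\log X}\Bigl(\frac1{s(1)}+\frac1Z\Bigr)+X^{3-\delta/2}.
\]
By \eqref{big}, we may fix $Z$ in terms of $\Omega$ so that, for large $X$, these are at most half of the primes $p\equiv1\bmod Q$ in $X^3T$.
The others lie in $F_0(X\Omega\cap\ZZ^3)$, because $F_0$ is symmetric.
\end{proof}

\end{document}
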